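\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sect}[1]{\bigskip\centerline{\bf #1}\medskip}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$}

\title{\bf Submodules of Ext Modules over Noether Algebras
\thanks{2020 {\it Mathematics Subject Classification}. 16E30, 16E10, 13D07.}
\thanks{{\it Key words and phrases}. generalized tilting modules, Auslander's question, submodule-closed, injective modules.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In 1969 Auslander asked whether every submodule of a module $\Ext^1(N,R)$ is again of this form. We give a necessary and sufficient condition for this to hold over an arbitrary Noether algebra, with $R$ replaced by any generalized tilting module and with no assumption on injective dimensions. Over an Artin algebra the condition says that two explicit submodules of one finitely generated module meet in zero. We deduce that the answer can be negative for a commutative artinian local ring. We also show that the corresponding property of $\Ext^n$ fails for every $n$, which settles a case left open by Huang.
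\end{abstract}

\sect{1. Introduction}

For a ring $R$, we write Mod $R$ for the category of left $R$-modules and mod $R$ for the finitely generated ones. Let $R$ be noetherian. A module $U\in{\rm mod}\,R$ is a {\it generalized tilting module} if $\Ext^i_R(U,U)=0$ for $i\ge1$ and there is an exact sequence
$$0\to R\to U_0\to U_1\to\cdots,\qquad U_i\in{\rm add}\,U,$$
which $\Hom_R(-,U)$ leaves exact. With $S={\rm End}(_RU)$, the module $U_S$ is then generalized tilting and $R={\rm End}(U_S)$ ([W] Corollary 3.2). For $n\geq 1$, put
$$\E_n(U_S)=\{X\in{\rm mod}\,R\mid X\cong\Ext^n_S(N,U)\mbox{ for some }N\in{\rm mod}\,S^{op}\}.$$

Auslander [A] proved that $\E_1(R_R)$ is closed under direct summands, and asked whether it is closed under submodules. Huang [H] showed that it need not be, by means of a hereditary algebra with three simple modules. He characterized the submodule-closure of $\E_n(U_S)$ when $n\le2$ and both $_RU$ and $U_S$ have injective dimension at most $n$ ([H] Proposition 3.13). This leaves three questions.

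(1) When is $\E_1(U_S)$ submodule-closed if nothing is assumed about injective dimensions?

(2) Is the answer to Auslander's question positive for commutative rings?

(3) Is $\E_n(R_R)$ always submodule-closed for $n\ge3$? This is left open at the end of [H] Section 3.

We answer (1) for all Noether algebras, and we answer (2) and (3) negatively. In Section 2 we find the obstruction to membership in $\E_1(U_S)$ and describe it by extensions of injective modules. In Section 3 we obtain the criterion (Theorem 3.1). For an Artin algebra it takes the following form (Theorem 3.2). Let $Q$ be the dual of $R_R$, let $t(Q)$ be the intersection of the kernels of all maps $Q\to U$, and let $0\to U\to Z\to Q^r\to0$ be a universal extension. Then
$$\E_1(U_S)\mbox{ is submodule-closed}\iff U\cap\sum_{g:Q\to Z}g(t(Q))=0 .$$
Section 4 contains the counterexamples.

The other main question of [H] is whether finite injective dimension passes from $_RU$ to $U_S$. It has been answered negatively by OpenAI [O] for finite dimensional algebras, and by Shaul [Sh] for noetherian rings with $U=R$. In Section 5 we note that the example of [O] contradicts two statements of [H] Section 4, and we give a corrected form of one of them. The present results do not settle the remaining conjectures in this area, such as Tachikawa's conjectures for commutative rings. Nor do we obtain a criterion for $n\ge2$.

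Throughout, $C$ is a commutative noetherian ring and $R$ is a $C$-algebra that is finitely generated as a $C$-module. We fix a generalized tilting module $_RU$ with $S={\rm End}(_RU)$. For a prime $\p$ of $C$, the module $U_\p$ is generalized tilting over $R_\p$. On either side we write $(-)^*=\Hom(-,U)$.

\sect{2. Recognizing the modules in $\E_1(U_S)$}

For $M\in{\rm mod}\,R$, let $t(M)$ be the kernel of the evaluation map $M\to M^{**}$. The functor $t$ is additive and commutes with localization, and every map $M\to M'$ sends $t(M)$ into $t(M')$. The module $M$ is {\it $U$-torsionless} if $t(M)=0$, or equivalently if $M$ embeds in some $U^m$.

The first lemma goes back to Auslander [A] for $U=R$; compare [HT] Lemma 2.1.

\st{Lemma 2.1} {\it The class $\E_1(U_S)$ consists of the modules isomorphic to $t(M)$ for some $M\in{\rm mod}\,R$.}

\pf Let $f:H_1\to H_0$ be a map of $U$-reflexive modules in mod $S^{op}$ with $\Ext^1_S(H_0,U)=0$. Put $N={\rm Coker}f$ and $M={\rm Coker}f^*$. Then $M^*={\rm Ker}f$, and so
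$$t(M)=\{\alpha\in H_1^*\mid\alpha({\rm Ker}f)=0\}/{\rm Im}f^*=({\rm Im}f)^*/{\rm Im}f^*\cong\Ext^1_S(N,U).$$
Given $N$, take for $f$ a projective presentation of $N$. Given $M$, take for $f$ the dual of a projective presentation of $M$; its terms lie in add $U_S$. \eop

\st{Definition 2.2} An extension $\xi:0\to X\to M\to N\to0$ in mod $R$ is {\it admissible} if $N$ is $U$-torsionless. Let $K(\xi)\subseteq X^*$ be the $C$-module of maps that extend to $M$. Thus $\varphi\in K(\xi)$ if and only if $\varphi\xi=0$ in $\Ext^1_R(N,U)$. A map $\varphi:X\to U$ is {\it unobstructed} if it lies in $K(\xi)$ for every admissible extension $\xi$ of $X$.

\st{Proposition 2.3} {\it For $X\in{\rm mod}\,R$, the following statements are equivalent.

{\rm(1)} $X\in\E_1(U_S)$.

{\rm(2)} $K(\xi)=0$ for some admissible extension $\xi$ of $X$.

{\rm(3)} For every $\p\in{\rm Ass}_CU$, the only unobstructed map $X_\p\to U_\p$ over $R_\p$ is zero.}

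\pf If $X=t(M)$, then $M/X$ is $U$-torsionless and every map $M\to U$ kills $X$. Conversely, if $\xi$ is admissible, then $t(M)\subseteq X$, and $K(\xi)=0$ gives the reverse inclusion. So (1) and (2) are equivalent by Lemma 2.1. Since $K(\xi)_\p=K(\xi_\p)$, (2) implies (3).

Assume (3). We use two observations.

First, let $\xi\in\Ext^1_R(N,X)$ and $\eta\in\Ext^1_R(N',X)$ be admissible. Then $(\xi,\eta)\in\Ext^1_R(N\oplus N',X)$ is admissible, and $K(\xi,\eta)=K(\xi)\cap K(\eta)$.

Second, every submodule of $U_\p^m$ is $N_\p$ for a submodule $N$ of $U^m$, and Ext commutes with localization. Hence every admissible extension of $X_\p$ is, up to a unit of $C_\p$, the localization of an admissible extension of $X$.

Choose an admissible $\xi$ for which the closed set ${\rm Supp}_CK(\xi)$ is minimal. Suppose that $K(\xi)\ne0$, and let $\p$ be a minimal prime of its support. Evaluation on generators of $X$ embeds $X^*$ in a finite sum of copies of $U$, so $\p\in{\rm Ass}_CU$.

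The module $K(\xi)_\p$ has finite length. Among the admissible $\xi'$ with $K(\xi')\subseteq K(\xi)$, choose one for which the length of $K(\xi')_\p$ is least. The choice of $\xi$ gives $K(\xi')_\p\neq0$. By the first observation, $K(\xi')_\p\subseteq K(\eta)_\p$ for every admissible $\eta$. By the second, all elements of $K(\xi')_\p$ are unobstructed over $R_\p$. This contradicts (3), so $K(\xi)=0$. \eop

\medskip
The next result replaces the quantifier over all admissible extensions by a factorization through an injective module.

\st{Proposition 2.4} {\it Let $C$ be local, and put $\widehat U=U\otimes_C\widehat C$. For $X\in{\rm mod}\,R$, a map $\varphi:X\to U$ is unobstructed if and only if there is an exact sequence
$$0\to\widehat U\to Z\to I\to0$$
in ${\rm Mod}\,R$, with $I$ injective, such that the composite $X\stackrel{\varphi}{\to}U\to\widehat U\to Z$ factors through an injective module.}

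\pf We need two standard properties of $\widehat U$.

(a) For $N\in{\rm mod}\,R$ we have $\Ext^1_R(N,\widehat U)=\Ext^1_R(N,U)\otimes_C\widehat C$. Hence $\Ext^1_R(U,\widehat U)=0$, and $\Ext^1_R(N,U)\to\Ext^1_R(N,\widehat U)$ is injective.

(b) Let $J$ be the injective envelope of the residue field of $C$, and put $V=\Hom_C(U,J)$. Matlis duality gives $\widehat U\cong\Hom_C(V,J)$. So
$$\Ext^1_R(L,\widehat U)\cong\Hom_C({\rm Tor}_1^R(V,L),J)$$
for every $L\in{\rm Mod}\,R$. Since Tor commutes with direct limits, a class in $\Ext^1_R(L,\widehat U)$ is zero if it vanishes on every finitely generated submodule of $L$.

Suppose that the factorization exists, and let $\xi:0\to X\to M\to N\to0$ be admissible. The map $X\to Z$ extends to a map $h:M\to Z$, because it factors through an injective module. As $h(X)\subseteq\widehat U$, the map $h$ induces a map $N\to I$. Embed $N$ in $U^m$. The map $N\to I$ extends to $U^m$, and by (a) the extension lifts to a map $U^m\to Z$.

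Let $h'$ be the composite $M\to N\to U^m\to Z$. Then $h-h'$ takes values in $\widehat U$ and restricts to $\varphi$ on $X$. So $\varphi\xi$ vanishes in $\Ext^1_R(N,\widehat U)$, and $\varphi\xi=0$ by (a).

Conversely, let $\varphi$ be unobstructed. Take an exact sequence $0\to X\to I'\stackrel{\alpha}{\to}I$ with $I'$ and $I$ injective. Since $R$ embeds in some $U^m$, each element of $I$ lies in the image of a map $U^m\to I$. Hence there is an epimorphism $p:U^{(\Lambda)}\to I$ for some set $\Lambda$. Put
$$L=\{(x,u)\in I'\oplus U^{(\Lambda)}\mid\alpha(x)=p(u)\}.$$
Then $X\oplus0\subseteq L$, and $L/X$ embeds in $U^{(\Lambda)}$. Every finitely generated submodule of $L/X$ is therefore $U$-torsionless. By (b), $\varphi$ extends to a map $\psi:L\to\widehat U$. Define
$$Z=(\widehat U\oplus U^{(\Lambda)})\big/\{(\psi(0,v),-v)\mid v\in{\rm Ker}\,p\}.$$
The map $p$ induces an exact sequence $0\to\widehat U\to Z\to I\to0$.

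For $x\in I'$, choose $u$ with $p(u)=\alpha(x)$, and let $g(x)$ be the class of $(\psi(x,u),-u)$ in $Z$. This class does not depend on $u$, so $g:I'\to Z$ is a homomorphism. For $x\in X$ we may take $u=0$, and then $g(x)=\varphi(x)$. \eop

\sect{3. Submodule-closure of $\E_1(U_S)$}

We can now prove the main result. We write $\widehat{U_\p}$ for the completion of $U_\p$ over $C_\p$.

\st{Theorem 3.1} {\it The following statements are equivalent.

{\rm(1)} $\E_1(U_S)$ is submodule-closed.

{\rm(2)} For every $\p\in{\rm Ass}_CU$, every exact sequence $0\to\widehat{U_\p}\to Z\to I\to0$ in ${\rm Mod}\,R_\p$ with $I$ injective, and every map $f:M\to Z$ with $M\in{\rm mod}\,R_\p$ which factors through an injective module, we have
$$f(t(M))\cap U_\p=0.$$}

\pf $(1)\Rightarrow(2)$ Put $X=t(M)\cap f^{-1}(U_\p)$. By Proposition 2.4, the restriction $f:X\to U_\p$ is unobstructed. Write $M=M'_\p$ with $M'\in{\rm mod}\,R$. Then $X=X'_\p$ for a submodule $X'$ of $t(M')$. By Lemma 2.1 and (1), $X'\in\E_1(U_S)$. Proposition 2.3 now gives $f(X)=0$.

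$(2)\Rightarrow(1)$ By Lemma 2.1 it suffices to consider a submodule $X\subseteq t(M)$ with $M\in{\rm mod}\,R$. Let $\p\in{\rm Ass}_CU$, and let $\varphi:X_\p\to U_\p$ be unobstructed. Proposition 2.4 gives a sequence as in (2) and a factorization $X_\p\to I'\to Z$ of $\varphi$ with $I'$ injective. Extend the first map to $M_\p$, and let $f:M_\p\to Z$ be the composite. Then
$$\varphi(X_\p)\subseteq f(t(M_\p))\cap U_\p=0.$$
So $X\in\E_1(U_S)$ by Proposition 2.3. \eop

\medskip
Over an Artin algebra one sequence suffices. Let $D$ be the usual duality and put $Q=D(R_R)$. Call an exact sequence $0\to U\to Z\to I\to0$ in mod $R$ {\it universal} if $I$ is injective and the connecting map $\Hom_R(Q,I)\to\Ext^1_R(Q,U)$ is onto. Any generators $\xi_1,\dots,\xi_r$ of $\Ext^1_R(Q,U)$ over the centre of $R$ give such a sequence, with $I=Q^r$.

\st{Theorem 3.2} {\it Let $R$ be an Artin algebra and let $0\to U\to Z\to I\to0$ be a universal sequence. Put $T=\sum_{g:Q\to Z}g(t(Q))$. The following statements are equivalent.

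{\rm(1)} $\E_1(U_S)$ is submodule-closed.

{\rm(2)} $\E_1(U_S)$ consists of the modules which embed in $t(Q)^m$ for some $m$.

{\rm(3)} $T\cap U=0$.}

\pf Every $M\in{\rm mod}\,R$ embeds in some $Q^m$, and then $t(M)\subseteq t(Q)^m$. Also $t(Q)^m=t(Q^m)\in\E_1(U_S)$. This proves the equivalence of (1) and (2).

Take $C$ artinian. Then $R$ is the product of its localizations, and these are complete. So condition (2) of Theorem 3.1 says that $f(t(M))\cap U=0$ whenever $0\to U\to Z'\to I'\to0$ is exact, $I'$ is injective, and $f:M\to Z'$ factors through an injective module.

To deduce (3), apply this to a map $Q^m\to Z$ whose components generate $\Hom_R(Q,Z)$ over $C$.

Conversely, assume (3) and take $Z'$, $I'$ and $f$ as above. The module $I'$ is a direct sum of direct summands of $Q$, so $\Hom_R(I',I)\to\Ext^1_R(I',U)$ is onto. Thus $Z'$ is a pullback of $Z$, and there is a map $\pi:Z'\to Z$ which is the identity on $U$. The map $\pi f$ extends along an embedding $M\subseteq Q^m$, so $\pi f(t(M))\subseteq T$. Hence $f(t(M))\cap U\subseteq T\cap U=0$. \eop

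\medskip
The same finite test applies to Cohen--Macaulay rings and to orders.

\st{Corollary 3.3} {\it Assume that the $C$-module $U$ has no embedded primes. Then $R_\p$ is an Artin algebra for each of the finitely many $\p\in{\rm Ass}_CU$. The class $\E_1(U_S)$ is submodule-closed if and only if each $U_\p$ satisfies Theorem {\rm3.2(3)} over $R_\p$.}

\pf The module $U_\p$ has finite length over $C_\p$, and $R_\p$ embeds in some $U_\p^m$. So $R_\p$ is an Artin algebra. Condition (2) of Theorem 3.1 is a separate condition at each $\p$, and Theorem 3.2 applies to each of them. \eop

\medskip
For Artin algebras, part (2) of the next corollary removes the hypothesis on $U_S$ from the first equivalence in [H] Proposition 3.13(1).

\st{Corollary 3.4} {\it Let $R$ be an Artin algebra and let $E_0$ be the injective envelope of $_RU$.

{\rm(1)} If $\Ext^1_R(Q,U)=0$ or $E_0\in{\rm add}\,U$, then $\E_1(U_S)$ is submodule-closed.

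{\rm(2)} If $_RU$ has injective dimension at most one, then $\E_1(U_S)$ is submodule-closed if and only if $E_0\in{\rm add}\,U$.}

\pf (1) In the first case we may take $Z=U$, and then $T=0$. In the second case, extend $U\to E_0$ to a map $Z\to E_0$. This map kills $T$ and is injective on $U$.

(2) The sequence $0\to U\to E_0\to E_0/U\to0$ is universal, and $T=t(E_0)$. Since $U$ is essential in $E_0$, we have $T\cap U=0$ if and only if $E_0$ is $U$-torsionless. As $E_0$ is injective, this means that $E_0\in{\rm add}\,U$. \eop

\medskip
{\it Remark.} B\"ohmler and Marczinzik [BM] found a commutative artinian local ring $R$ which is not Gorenstein and has $\Ext^1_R(DR,R)=0$. By Corollary 3.4(1), Auslander's question has a positive answer for this ring, although $E_0$ is not projective.

\sect{4. Counterexamples}

In this section $U=R$ and $k$ is a field. We begin with the commutative case.

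\st{Theorem 4.1} {\it Let $A=k+kz^6+kz^9+z^{12}k[[z]]\subseteq k[[z]]$. For all large $N$, the commutative artinian local ring $R=A/z^{6N}A$ has the property that $\E_1(R_R)$ is not submodule-closed.}

\pf Put $a=z^6$, and let $\mathfrak m$ be the maximal ideal of $A$. The value semigroup of $A$ is $\Sigma=\{0,6,9,12,13,\dots\}$, whose largest gap is $11$. The canonical module $\omega$ of $A$ is the fractional ideal generated by the $z^j$ with $11-j\notin\Sigma$. These exponents are the $j\ge0$ other than $2$, $5$ and $11$. Put $w=z^8\in\omega$. Then $w\notin\mathfrak m\omega$.

Every map $\omega\to A$ is multiplication by an element $c$ with $c,cz\in A$. If $c\neq 0$, its order is at least $12$. Since $z^{18}k[[z]]\subseteq aA$, we obtain
$$h(w)\in aA\quad\mbox{for all }h\in\Hom_A(\omega,A).\eqno(*)$$

The module $\Ext^1_A(\omega,A)$ has finite length. Choose $N\ge2$ such that $a^{N-1}$ annihilates it. The injective envelope of $k$ over $R$ is $Q=\omega/a^N\omega$.

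We first show that $a^{N-1}w\in t(Q)$. Let $h:\omega\to A/a^NA$ be a map and let $\bar h:\omega\to A/aA$ be its reduction. The obstruction in $\Ext^1_A(\omega,A)$ to lifting $\bar h$ to $A$ is $a^{N-1}$ times the obstruction to lifting $h$. So $\bar h$ lifts to $A$, and $\bar h(w)=0$ by $(*)$. Hence $h(a^{N-1}w)=0$, as required.

Since $w\notin\mathfrak m\omega$, there is a map $\psi:\omega\to k\to A/aA$ with $\psi(w)\ne0$. Put
$$Y=\{(y,v)\in A\oplus\omega\mid y+aA=\psi(v)\}.$$
There is an exact sequence $0\to A\stackrel{\iota}{\to}Y\to\omega\to0$, where $\iota(y)=(ay,0)$. As $a$ is regular on $\omega$, reduction modulo $a^N$ gives an exact sequence
$$0\to R\stackrel{\iota}{\to}Z\to Q\to0,\qquad Z=Y/a^NY.$$
The map $\omega\to Y$, $v\mapsto(0,av)$, induces a map $g:Q\to Z$.

Choose $y\in A$ with $(y,w)\in Y$. Then $y\notin aA$. In $Y$ we have
$$(0,a^Nw)=a^N(y,w)-\iota(a^{N-1}y).$$
Therefore $g(a^{N-1}w)=-\iota(a^{N-1}y)$ in $Z$. This element is nonzero, because $a^{N-1}y\notin a^NA$. So $g(t(Q))\cap R\neq0$, and Theorem 3.1 applies. \eop

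\medskip
We turn to higher $n$. Paths are composed from left to right, so that $Re_i$ is spanned by the paths ending at $i$. Taking syzygies shows that $\E_{n+1}(R_R)\subseteq\E_n(R_R)$.

\st{Theorem 4.2} {\it For every $d\ge1$ there is a finite dimensional algebra $R$ of global dimension $d$ such that none of $\E_1(R_R),\dots,\E_d(R_R)$ is submodule-closed.}

\pf Let $R$ be the algebra with radical square zero given by the quiver
$$0\longrightarrow1\longrightarrow\cdots\longrightarrow d-1\stackrel{\alpha}{\longrightarrow}d\stackrel{\beta}{\longleftarrow}c .$$
Its global dimension is $d$. The simple right module $N$ at $0$ has the projective resolution $0\to e_dR\to\cdots\to e_0R$. So $\Ext^d_R(N,R)=Re_d/R\alpha$. This module has basis $e_d,\beta$ and contains the simple projective module $X=Re_c$.

The injective envelope $I'$ of $X$ has length two, and $I=I'/X$ is the simple injective module at $d$. Push out $0\to X\to I'\to I\to0$ along the inclusion $X\to R$. By Proposition 2.4, this inclusion is unobstructed. Hence $X\notin\E_1(R_R)$ by Proposition 2.3.

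Thus, for $1\le n\le d$, the class $\E_n(R_R)$ contains $Re_d/R\alpha$ but not its submodule $X$. \eop

\medskip
Suppose that $n\le2$ and that $R$ has self-injective dimension $n$ on both sides. If $\E_n(R_R)$ is submodule-closed, then its nonzero modules have grade $n$ ([H] Lemma 3.12). The next example shows that this fails for every $n\ge3$. So the criterion of [H] Proposition 3.13 does not extend to these degrees.

\st{Example 4.3} Let $d\ge3$. Let $R$ be the algebra with radical square zero whose quiver is $0\to1\to\cdots\to d$ together with one arrow $c\to d-1$. It has global dimension $d$. Write $L_i$ for the simple left module at $i$.

The $(d-1)$-st syzygy of any right module is a sum of copies of the simple right modules at $d-1$ and $d$. The second of these is projective, and $\Ext^1_R(-,R)$ takes the first to $L_d$. Hence $\E_d(R_R)={\rm add}\,L_d$, which is submodule-closed.

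On the other hand, $\Omega L_d=L_{d-1}$ and $\Omega L_{d-1}=L_{d-2}\oplus Re_c$. The projection of the latter module onto $Re_c$ does not extend to $Re_{d-1}$. So $\Ext^2_R(L_d,R)\ne0$, and $L_d$ has grade less than $d$.

\sect{5. Finite injective dimension on one side}

By [O], there is a finite dimensional symmetric algebra $S$ with a nonprojective finite dimensional module $M$ such that $\Ext^i_S(M,M)=0$ for all $i\ge1$. Passing to the opposite algebra if necessary, regard $M$ as a right module. Put $U_S=S\oplus M$ and $R={\rm End}(U_S)$.

Then $U$ is generalized tilting, and $U_S$ has infinite injective dimension. The module $_RU$ is injective, because $DU\cong\Hom_S(U,S)$ is a projective right $R$-module. In particular $_RU$ is a Gorenstein module in the sense of [H] Theorem 4.4.

Hence [H] Corollary 4.2 and Proposition 4.6, which would force $U_S$ to have finite injective dimension, do not hold as stated. We have not used them above. The example also shows that Corollary 3.4(2) covers modules to which [H] Proposition 3.13 does not apply.

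Write $|R|$ for the number of simple $R$-modules. The following statement replaces [H] Proposition 4.6 for Artin algebras when $_RU$ is quasi Gorenstein of finite injective dimension. Such a module satisfies the hypothesis below by the proof of [H] Proposition 4.8, from which our argument is adapted.

\st{Proposition 5.1} {\it Let $R$ be an Artin algebra, and let $0\to{}_RU\to E_0\to\cdots\to E_n\to0$ be a minimal injective resolution. Assume that each $\Hom_R(U,E_i)$ has finite projective dimension over $S$. Then $U_S$ has finite injective dimension if and only if $|R|=|S|$.}

\pf Let $I\in{\rm mod}\,R$ be injective. Then $U\otimes_S\Hom_R(U,I)\cong I$, and the higher Tor modules vanish (see the proof of [H] Proposition 2.5). So if $\Hom_R(U,I)$ has finite projective dimension, then $I$ lies in the thick subcategory ${\rm thick}(U)$ of $D^b({\rm mod}\,R)$.

Put $E=\bigoplus E_i$. It follows that ${\rm thick}(U)={\rm thick}(E)$. For a selforthogonal module $X$ we have ${\rm thick}(X)\simeq K^b({\rm add}\,X)$. The rank of its Grothendieck group is the number of nonisomorphic indecomposable summands of $X$. Hence $E$ has $|S|$ such summands.

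If $|R|=|S|$, then $Q\in{\rm add}\,E$. So $D(U_S)\cong\Hom_R(U,Q)$ has finite projective dimension, that is, $U_S$ has finite injective dimension.

Conversely, if $U_S$ has finite injective dimension, then $Q\in{\rm thick}(U)$. So ${\rm thick}(Q)={\rm thick}(U)$, and comparing ranks gives $|R|=|S|$. \eop

\sect{References}

\noindent[A] M. Auslander, Comments on the functor Ext, Topology 8 (1969), 151--166.

\noindent[BM] B. B\"ohmler and R. Marczinzik, Tor and Ext vanishing results for commutative Artinian rings, arXiv:2608.09701.

\noindent[H] Z. Huang, Generalized tilting modules with finite injective dimension, J. Algebra 311 (2007), 619--634.

\noindent[HT] Z. Huang and G. Tang, Self-orthogonal modules over coherent rings, J. Pure Appl. Algebra 161 (2001), 167--176.

\noindent[O] OpenAI, A counterexample to Tachikawa's second conjecture, preprint, September 2026, github.com/openai/math.

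\noindent[Sh] L. Shaul, Gorenstein symmetry can fail for noetherian rings, arXiv:2611.32871.

\noindent[W] T. Wakamatsu, Tilting modules and Auslander's Gorenstein property, J. Algebra 275 (2004), 3--39.

\end{document}
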